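\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gc}{\mathcal{G}^c}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\PP}{\mathrm{P}}
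\newcommand{\NN}{\mathrm{N}}
\newcommand{\Iinf}{\mathrm{I}_\infty}
\newcommand{\Pinf}{\mathrm{P}_\infty}

\title{Properadic homotopy transfer via a Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the homotopy transfer theorem of Hoffbeck--Leray--Vallette for gebras over the cobar construction of a conilpotent dg coproperad, including their formulas for the transferred structure and for both $\infty$-quasi-isomorphisms. The commutator of the total differential with the derivation induced by the contracting homotopy is again a derivation, and the transferred structure is its kernel.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The kernel of a derivation is a subalgebra. The purpose of this note is to deduce the homotopy transfer theorem from this remark.

\bigskip

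Suppose that a chain complex $A$ contracts onto a chain complex $B$, and that $A$ carries operations, with several inputs and several outputs, governed by the cobar construction $\Omega\calC$ of a conilpotent coproperad. E.~Hoffbeck, J.~Leray, and B.~Vallette proved in \cite[Theorem~4.14]{HLV} that $B$ inherits a structure of the same type, and that the inclusion and the projection extend to $\infty$-quasi-isomorphisms. All three are given by explicit sums over levelled graphs.

\bigskip

These sums are the series of homological perturbation theory \cite{Brown, Gugenheim}. The difficulty is to show that they are compatible with the disjoint union of graphs, although the symmetric homotopy that they involve obeys no Leibniz rule. In \cite{HLV}, this is done by a rewriting argument and a double induction, both based on identities for the symmetric homotopy taken from \cite{DSV}. The structure equations are then checked graph by graph, using a comparison of bar constructions from \cite{Vallette}. The later interpretation by R.~Campos and B.~Vallette in terms of gauge actions \cite[Section~2]{CV} takes the theorem as an input. The homotopical arguments of \cite{Fresse} and \cite[Theorem~3.13]{HLV2} give existence statements, without the formulas.

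\bigskip

The same difficulty arises for operads. The work closest to ours is that of A.~Berglund \cite[Sections~4--5]{Berglund}. He shows that the symmetric homotopy satisfies quadratic ``pseudo-derivation'' identities, that they persist under perturbation, and that they make the output of the perturbation lemma multiplicative. R.~Bandiera \cite{Bandiera} treats $\mathrm{L}_\infty$- and $\mathrm{IBL}_\infty$-algebras by combining the perturbation lemma with cumulants and Koszul brackets.

\bigskip

The present proof never computes the symmetric homotopy of a product in terms of its factors. We extend the contracting homotopy to a \emph{derivation} $\eta$, and we form the Laplacian
\[ L=-(D\eta+\eta D)\ , \]
where $D$ is the square-zero derivation that encodes the structure on $A$. Since $L$ is a derivation commuting with $D$, its kernel is a differential graded subalgebra. Its leading term counts the tensor factors lying in the acyclic part of $A$, so the projection identifies this kernel with the algebra attached to $B$. This gives at once the transferred structure and one $\infty$-morphism; the other one is the projection along the image of $L$. We obtain in this way the full statement of \cite{HLV}, with the same formulas (Theorem~\ref{thm:HTT}). We use the definitions of that paper but none of its results on gebras, and we do not use the perturbation lemma.

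\bigskip

Several ingredients are borrowed. The symmetric homotopy is known to be a rescaling of $\eta$, see \cite[Proposition~5.2]{Berglund} and \cite{DJP, KS}. Inverting a perturbed algebraic Laplacian by a geometric series is the method of Calderbank--Diemer \cite{CD} for Bernstein--Gelfand--Gelfand sequences. Testing multiplicativity against an invertible operator on a tensor square appears in \cite[Section~4]{Berglund} and \cite[Proposition~3.4]{CL}. The equation $\eta\Iinf=0$ used below is a form of the Kuranishi gauge condition, see \cite{Getzler}. What is new, to our knowledge, is the use of the Leibniz rule for $L$ to obtain all the multiplicative properties.

\subsection*{Layout}
Section~\ref{sec:recollections} contains the definitions and proves the two formal lemmas that we need about them. The theorem is stated and proved in Section~\ref{sec:HTT}. In Section~\ref{sec:applications}, we recover the intermediate results of \cite{HLV} as consequences.

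\subsection*{Conventions}
The ground field has characteristic $0$. Chain complexes are $\mathbb{Z}$-graded, with differentials of degree $-1$ and no finiteness assumption. Maps of $\Sy$-bimodules are equivariant and obey the Koszul sign rule. Graphs are directed from top to bottom and have no directed cycles.

\section{Properadic recollections}\label{sec:recollections}

\subsection{Symmetric bimodules}
An $\Sy$-bimodule $\calU$ is a family of graded $\Sy_m\times\Sy_n^{\mathrm{op}}$-modules $\calU(m,n)$, whose elements are drawn as vertices with $n$ inputs and $m$ outputs. The tensor product $\calU\otimes\calV$ places two vertices side by side, and the product
\[ (\calU\sq\calV)(m,n)\coloneqq\bigoplus_{k\geqslant0}\calU(m,k)\otimes_{\Sy_k}\calV(k,n) \]
places $\calV$ above $\calU$. Let $\Sym\calU\coloneqq\bigoplus_{k\geqslant0}(\calU^{\otimes k})_{\Sy_k}$ be the free commutative $\otimes$-monoid. (The summand $k=0$ is omitted in \cite{HLV}. Adjoining a unit, fixed by morphisms and killed by derivations, changes nothing.)

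Suppose that $\calU$ and $\calV$ are \emph{left reduced}, that is, zero for $m=0$. Then $\Sym\calU\sq\Sym\calV$ is spanned by graphs with two levels, and $\calU\boxtimes\calV$ is the span of the connected ones. Splitting a graph into its connected components gives an isomorphism of monoids
\begin{equation}\label{eq:components}
\Sym\calU\sq\Sym\calV\cong\Sym(\calU\boxtimes\calV)\ .
\end{equation}
The unit $\calI$ of $\boxtimes$ is spanned by a bare edge $\id$. A chain complex $A$ is placed in arity $(1,0)$, so that $\Sym A(m,0)=A^{\otimes m}$. We write $\End^A_B(m,n)\coloneqq\Hom(A^{\otimes n},B^{\otimes m})$, for $m\geqslant1$, and $\End_A\coloneqq\End^A_A$.

\subsection{Conilpotent coproperads}
A \emph{coproperad} is a left reduced comonoid $(\calC,\Delta,\varepsilon)$ for $\boxtimes$. The basic example is $\calI\oplus\Gc(\calV)$, where $\Gc(\calV)$ is spanned by connected graphs with at least one vertex, the vertices being labelled by $\calV$. Its coproduct is the sum over all the horizontal cuts of a graph, including the two trivial ones.

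A coproperad $\calC=\calI\oplus\oC$ is \emph{conilpotent} when it is induced by a coalgebra $\Delta_{\oC}:\oC\to\Gc(\oC)$ over the comonad $\Gc$, see \cite[Section~2.2]{HLV}. The two axioms of such a coalgebra say that $\Delta_{\oC}$ is a morphism to the cofree coalgebra and that its one-vertex component is the identity. So
\[ \rho\coloneqq\id\oplus\Delta_{\oC}\ :\ \calC\longrightarrow\calI\oplus\Gc(\oC) \]
is a split injective morphism of graded coproperads. This is all that we use of conilpotence. From now on, $\calC$ is a conilpotent dg coproperad.

\subsection{Homotopy gebras and infinity-morphisms}
Let $\alpha:\calC\to\End_A$ and $\beta:\calC\to\End_B$ be maps of degree $-1$ which vanish on $\calI$, and let $f:\calC\to\End^A_B$ be a map of degree $0$. The maps $\alpha\star\alpha$, $f\rhd\alpha$, and $\beta\lhd f$ are defined by applying $\Delta$, evaluating the left-hand map on the bottom level and the right-hand map on the top level, and composing. Here $f$ is applied to all the vertices of its level. For $\alpha$ or $\beta$, one sums over the ways of applying it to one vertex and $\varepsilon$ to the others.

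\begin{definition}[$\Omega\calC$-gebra]
An \emph{$\Omega\calC$-gebra structure} on $A$ is a map $\alpha:\calC\to\End_A$ of degree $-1$, vanishing on $\calI$, such that $\partial\alpha+\alpha\star\alpha=0$.
\end{definition}

Consider
\[ \M_A\coloneqq\Sym\calC\sq\Sym A\ . \]
By \eqref{eq:components}, it is the free commutative monoid on $\calC\boxtimes A=\calC\sq\Sym A$. We denote its product by $\mu$, and by $d$ the derivation induced by the differentials of $\calC$ and $A$. It is also the cofree $\Sym\calC$-comodule on $\Sym A$, with coaction and projection
\[ \delta\coloneqq\Sym\Delta\sq\id\ :\ \M_A\to\Sym\calC\sq\M_A
\qquad\text{and}\qquad
e\coloneqq\Sym\varepsilon\sq\id\ :\ \M_A\to\Sym A\ . \]
Both are morphisms of dg monoids.

A map $X:\M_A\to\M_B$ is \emph{colinear} if $\delta X=(\id\sq X)\delta$. Its \emph{symbol} is the map $\calC\to\End^A_B$ sending $c$ to $v\mapsto eX(c\otimes v)$. Given $\alpha:\calC\to\End_A$, let $a:\M_A\to\Sym A$ be the derivation along $e$ defined on generators by $a(c\otimes v)=\alpha(c)(v)$. Then
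\[ d_\alpha\coloneqq(\id\sq a)\,\delta \]
has symbol $\alpha$. It is colinear by coassociativity, and it is a derivation because $\delta$ is a morphism of monoids and $(\id\sq e)\delta=\id$.

\begin{definition}[$\infty$-morphism {\cite[Definition~3.11]{HLV}}]
An \emph{$\infty$-morphism} $(A,\alpha)\rightsquigarrow(B,\beta)$ of $\Omega\calC$-gebras is a colinear morphism of monoids $F:\M_A\to\M_B$ such that $(d+d_\beta)F=F(d+d_\alpha)$. If $f$ is its symbol, we say that it \emph{extends} $f(\id):A\to B$. It is an \emph{$\infty$-quasi-isomorphism} if $f(\id)$ is a quasi-isomorphism.
\end{definition}

The next lemma is the part of the ``Rosetta stone'' of \cite[Section~3]{HLV} that we need.

\begin{lemma}\label{lem:symbols}\leavevmode
\begin{enumerate}
\item Colinear derivations and colinear morphisms of monoids are determined by their symbols.
\item A map $\alpha$ of degree $-1$ vanishing on $\calI$ is an $\Omega\calC$-gebra structure if and only if $(d+d_\alpha)^2=0$.
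\item The symbol $f$ of an $\infty$-morphism satisfies $\partial f=f\rhd\alpha-\beta\lhd f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A colinear map satisfies $X=(\id\sq e)\delta X=(\id\sq eX)\delta$. If $X$ is a derivation or a morphism of monoids, then $eX$ is determined by its values on generators. This proves (1).

The same formula shows that the symbol of a composite $XY$ of colinear maps is obtained by applying $\Delta$, then $eY$ to the top level and $eX$ to the bottom level. So $d_\alpha^2$, $Fd_\alpha$, and $d_\beta F$ have symbols $\alpha\star\alpha$, $f\rhd\alpha$, and $\beta\lhd f$. As $ed=de$, the commutator with $d$ acts on symbols by $\partial$. This proves (3), and shows that the square of $D\coloneqq d+d_\alpha$ has symbol $\partial\alpha+\alpha\star\alpha$.

Now $D^2$ is a derivation, since $D$ is an odd one. It is colinear, since $\delta D=(d\sq\id+\id\sq D)\delta$, where the two summands anticommute and the first one squares to zero. So (2) follows from (1).
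\end{proof}

From now on, we identify an $\infty$-morphism with its symbol.

\medskip

The map $\Sym\rho\sq\id$ embeds $\M_A$ into the span of possibly disconnected graphs with vertices labelled by $\oC$ and inputs labelled by $A$. Under this embedding, $e$ is the projection onto graphs without vertices. We filter $\M_A$ by the number of vertices of these graphs:
\[ 0=\mathrm{F}_{-1}\subset\mathrm{F}_0\subset\mathrm{F}_1\subset\cdots\ ,\qquad\bigcup_k\mathrm{F}_k=\M_A\ . \]
Any map $x:\Sym A\to\Sym B$ induces a colinear map $\id\sq x:\M_A\to\M_B$, which acts on the labels of the inputs and so preserves the filtration. We denote it again by $x$. It is a derivation, or a morphism of monoids, when $x$ is.

\begin{lemma}\label{lem:top}
Suppose that $\alpha$ vanishes on $\calI$. Then $d_\alpha$ acts on a graph by the sum, over the vertices with no vertex above them, of the operation that removes this vertex and applies $\alpha(c)$ to the labels of its inputs, where $c$ is the label of the vertex. In particular, $d_\alpha(\mathrm{F}_k)\subset\mathrm{F}_{k-1}$.
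\end{lemma}

\begin{proof}
Let $\mathrm{pr}$ be the projection onto one-vertex graphs. Since $\rho$ is a morphism of coproperads and $\alpha=\alpha\,\mathrm{pr}\,\rho$, the embedding intertwines $d_\alpha$ and $d_{\alpha\,\mathrm{pr}}$. The latter is a sum over the cuts of the graph, and a cut contributes only if exactly one vertex lies above it.
\end{proof}

\section{The homotopy transfer theorem}\label{sec:HTT}

\subsection{Main result}

\begin{definition}[Contraction]
A \emph{contraction} of $A$ onto $B$ consists of chain maps $i:B\to A$ and $p:A\to B$ and a map $h:A\to A$ of degree $1$ such that
\[ pi=\id\ ,\qquad ip-\id=dh+hd\ ,\qquad hi=0\ ,\qquad ph=0\ ,\qquad h^2=0\ . \]
\end{definition}

Let $\II$, $\PP$, and $\HH$ act on $n$-fold tensors by $i^{\otimes n}$, by $p^{\otimes n}$, and by the symmetric homotopy
\[ h_n\coloneqq\frac{1}{n!}\sum_{\sigma\in\Sy_n}\sum_{k=1}^n\sigma^{-1}\Big(\id^{\otimes(k-1)}\otimes h\otimes(ip)^{\otimes(n-k)}\Big)\sigma\ . \]

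A \emph{levelling} of a graph is a total order on its vertices which refines the partial order given by the edges; we draw one vertex on each level. The map $\lev$ sends a labelled graph to the sum of its levellings, with the Koszul sign that comes from listing the labels from bottom to top. Let $\alpha$ be an $\Omega\calC$-gebra structure on $A$. For $c\in\oC$, we write $\lev\,\Delta_{\oC}(c)=\sum\mathrm{g}(c_1,\ldots,c_k)$, with $c_1$ at the bottom, and we set
\[ \Upsilon(c)\coloneqq\sum\alpha_1\,\HH\,\alpha_2\,\HH\cdots\HH\,\alpha_k\ \in\ \End_A\ . \]
Here $\alpha_j$ is the $j$th level of $\mathrm{g}$, with $\alpha(c_j)$ at the vertex and the identity on the other edges. Each $\HH$ acts on all the edges passing between two consecutive levels, leaves included.

\begin{theorem}[Homotopy transfer theorem {\cite[Theorem~4.14]{HLV}}]\label{thm:HTT}
Let $\calC$ be a conilpotent dg coproperad, let $\alpha$ be an $\Omega\calC$-gebra structure on $A$, and let $(i,p,h)$ be a contraction of $A$ onto $B$. Set $\beta(\id)=0$, $i_\infty(\id)=i$, $p_\infty(\id)=p$ and, for $c\in\oC$,
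\[ \beta(c)=\PP\,\Upsilon(c)\,\II\ ,\qquad
i_\infty(c)=\HH\,\Upsilon(c)\,\II\ ,\qquad
p_\infty(c)=(-1)^{|c|}\,\PP\,\Upsilon(c)\,\HH\ . \]
Then $\beta$ is an $\Omega\calC$-gebra structure on $B$, and
\[ i_\infty:(B,\beta)\rightsquigarrow(A,\alpha)\qquad\text{and}\qquad p_\infty:(A,\alpha)\rightsquigarrow(B,\beta) \]
are $\infty$-quasi-isomorphisms extending $i$ and $p$. Moreover, $p_\infty$ is left inverse to $i_\infty$.
\end{theorem}

\begin{remark}
In the notation of \cite{HLV}, these three maps are the composites of $\lev\circ\Gc(s\alpha)\circ\Delta_{\oC}$ with $\mathrm{PHI}$, $\mathrm{HHI}$, and $\mathrm{PHH}$. The sign in $\mathrm{PHH}$ is left implicit there. One sees that it is needed already on a primitive cycle $c$, for which Lemma~\ref{lem:symbols}~(3) reads $\partial(p_\infty(c))=\PP\alpha(c)(\id-\II\PP)$.
\end{remark}

\subsection{The perturbation series}
Let $\eta$ and $\NN$ be the derivations of $\Sym A$ which extend $h$ and $\id-ip$. We have $A=i(B)\oplus\ker p$, and we say that a tensor has \emph{weight} $r$ if $r$ of its factors lie in $\ker p$ and the others lie in $i(B)$. Thus $\NN$ is the multiplication by the weight and $\II\PP$ is the projection onto weight $0$. Since $h$ kills $i(B)$ and takes values in $\ker p$, the derivation $\eta$ preserves the weight and vanishes in weight $0$.

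\begin{lemma}\label{lem:homotopy}
The map $\HH$ vanishes in weight $0$ and is equal to $\eta/r$ in weight $r>0$.
\end{lemma}

\begin{proof}
Take a tensor of weight $r$. The operator $\id^{\otimes(k-1)}\otimes h\otimes(ip)^{\otimes(n-k)}$ kills it unless its $k$th factor is the last one lying in $\ker p$. In that case, it applies $h$ to this factor and fixes the others. Each of the $r$ factors lying in $\ker p$ is the last one for $n!/r$ permutations.
\end{proof}

The identities $\eta^2=0$ and $d\eta+\eta d=-\NN$ hold on $\Sym A$, since they are identities between derivations which hold on $A$. So the induced operators on $\M_A$ and $\M_B$ satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
d\eta+\eta d=-\NN\ ,\qquad \NN\HH=\HH\NN=\eta\ ,\qquad \eta\HH=\HH\eta=\HH^2=0\ ,\\
\eta\II=\HH\II=\NN\II=0\ ,\qquad \PP\eta=\PP\HH=\PP\NN=0\ ,\qquad \PP\II=\id\ .
\end{gathered}
\end{equation}
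Put $t\coloneqq d_\alpha$. It lowers the filtration by Lemma~\ref{lem:top}, so the sums
\[ \Iinf\coloneqq\sum_{k\geqslant0}(\HH t)^k\,\II\ ,\qquad
\Pinf\coloneqq\sum_{k\geqslant0}\PP\,(t\HH)^k\ ,\qquad
t'\coloneqq\PP\,t\,\Iinf=\Pinf\,t\,\II \]
are finite on each element.

\begin{lemma}\label{lem:formulas}
The maps $\Iinf$, $\Pinf$, and $t'$ are colinear, with symbols $i_\infty$, $p_\infty$, and $\beta$.
\end{lemma}

\begin{proof}
They are sums of composites of colinear maps, and their symbols on $\calI$ are clear. Let $c\in\oC$. By Lemma~\ref{lem:top}, each $t$ removes an uppermost vertex, and $e$ kills the graphs that have a vertex left. So a term with $k$ letters $t$ gives a sum over the graphs of $\Delta_{\oC}(c)$ with $k$ vertices and over the orders in which these vertices can be removed. These orders are the levellings.

For the signs, let $u$ be the part of a levelled graph below $c_j$. The relevant term of $t$ sends $u\otimes c_j\otimes v$ to $(-1)^{|u|}u\otimes\alpha_j(v)$, and $\HH$ sends $u\otimes w$ to $(-1)^{|u|}u\otimes\HH(w)$. Hence $\HH t$ creates no sign, and neither does the leftmost $t$ in $t'$, for which $u$ has no vertex. Each $t\HH$ creates the sign $(-1)^{|c_j|}$, and the product of these signs is $(-1)^{|c|}$.
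\end{proof}

\subsection{The Laplacian}
Recall that $D\coloneqq d+t$ is a square-zero derivation of $\M_A$.

\begin{definition}[Laplacian]
The \emph{Laplacian} is the operator of degree $0$ on $\M_A$ given by
\[ L\coloneqq-(D\eta+\eta D)=\NN-t\eta-\eta t\ . \]
\end{definition}

It commutes with $D$, because $D^2=0$. Being a graded commutator of derivations, it is a derivation:
\[ L\mu=\mu L_2\ ,\qquad\text{where}\quad L_2\coloneqq L\otimes\id+\id\otimes L\ . \]

\begin{proof}[Proof of Theorem~\ref{thm:HTT}]
We have $\Iinf=\II+\HH t\Iinf$ and $\Pinf=\PP+\Pinf t\HH$. By \eqref{eq:relations}, this gives
\[ \eta\Iinf=0\ ,\qquad\NN\Iinf=\eta t\Iinf\ ,\qquad\Pinf\eta=0\ ,\qquad\Pinf\NN=\Pinf t\eta\ , \]
and therefore
\begin{equation}\label{eq:harmonic}
L\,\Iinf=0\ ,\qquad\Pinf L=0\ .
\end{equation}
The relations $\PP\HH=0$, $\HH\II=0$, and $\HH^2=0$ also give
\begin{equation}\label{eq:retract}
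\PP\,\Iinf=\Pinf\II=\Pinf\Iinf=\id\ .
\end{equation}
Since $\II$ and $\PP$ commute with $d$, the operator $D'\coloneqq d+t'$ on $\M_B$ satisfies $D'=\PP D\Iinf=\Pinf D\II$.

\medskip

\noindent\emph{The transferred structure and the inclusion.}
The kernel of $L$ is a submonoid of $\M_A$, stable under $D$. The morphism of monoids
\[ \PP\ :\ \ker L\longrightarrow\M_B \]
is injective, because an element of its kernel is killed by $L+\II\PP$, which is bijective by Lemma~\ref{lem:invertible} below. By \eqref{eq:harmonic} and \eqref{eq:retract}, it admits $\Iinf$ as a section. So it is an isomorphism, and its inverse $\Iinf$ is a morphism of monoids.

This isomorphism carries the restriction of $D$ to $\PP D\Iinf=D'$. Hence $D'$ is a square-zero derivation and $D\Iinf=\Iinf D'$. In particular, $t'=D'-d$ is a derivation. By Lemmas~\ref{lem:formulas} and~\ref{lem:symbols}, we conclude that $t'=d_\beta$, that $\beta$ is an $\Omega\calC$-gebra structure, and that $\Iinf$ is an $\infty$-morphism with symbol $i_\infty$.

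\medskip

\noindent\emph{The projection.}
We have to show the vanishing of
\[ X\coloneqq\Pinf D-D'\Pinf\qquad\text{and}\qquad Y\coloneqq\Pinf\,\mu-\mu\,(\Pinf\otimes\Pinf)\ . \]
From $\Pinf L=0$, together with $DL=LD$ and $\mu L_2=L\mu$, we get $XL=0$ and $YL_2=0$. From $\Pinf\II=\id$ and $\mu(\II\otimes\II)=\II\mu$, we get $X\II=D'-D'=0$ and $Y(\II\otimes\II)=\mu-\mu=0$. Thus
\[ X\,(L+\II\PP)=0\qquad\text{and}\qquad Y\,(L_2+\II\PP\otimes\II\PP)=0\ , \]
and Lemma~\ref{lem:invertible} gives $X=0$ and $Y=0$. So $\Pinf$ is an $\infty$-morphism, with symbol $p_\infty$.

\medskip

Finally, $i$ and $p$ are quasi-isomorphisms, and $\Pinf\Iinf=\id$ is part of \eqref{eq:retract}.
\end{proof}

\begin{lemma}\label{lem:invertible}
The operators $L+\II\PP$ on $\M_A$ and $L_2+\II\PP\otimes\II\PP$ on $\M_A\otimes\M_A$ are bijective.
\end{lemma}

\begin{proof}
We equip $\M_A\otimes\M_A$ with the total weight and the total filtration. Weights are non-negative, so $\II\PP\otimes\II\PP$ is the projection onto total weight $0$. Each of the two operators is therefore of the form $U-V$, where $U$ is the multiplication by $\max(r,1)$ in weight $r$, and where $V$ collects the terms containing $t$. In characteristic $0$, the map $U$ is invertible. Its inverse preserves the filtration, as the projections onto the weight components do. The map $V$ lowers the filtration by Lemma~\ref{lem:top}. So the sum $\sum_{k\geqslant0}(U^{-1}V)^kU^{-1}$ is finite on each element, and it is inverse to $U-V$.
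\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The universal case}
In \cite{HLV}, the theorem is deduced from a universal statement. Conversely, that statement is a special case of the theorem. Let $\operatorname{Bar}\End_A=\calI\oplus\Gc(s\End_A)$ be the bar construction of the endomorphism properad, and let $\epsilon:\operatorname{Bar}\End_A\to\End_A$ be the canonical twisting morphism, which desuspends the one-vertex graphs and kills the others.

\begin{corollary}[{\cite[Theorems~4.7 and~4.12]{HLV}}]
For any contraction of $A$ onto $B$, the map $\mathrm{PHI}\circ\lev$ is an $\Omega\operatorname{Bar}\End_A$-gebra structure on $B$. The maps $\mathrm{HHI}\circ\lev$ and $\mathrm{PHH}\circ\lev$, extended to $\calI$ by $i$ and $p$, are $\infty$-morphisms to and from $(A,\epsilon)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:HTT} to $\calC=\operatorname{Bar}\End_A$ and $\alpha=\epsilon$, for which $\Gc(s\alpha)\circ\Delta_{\oC}$ is the identity.
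\end{proof}

\subsection{Disconnected graphs}
The two combinatorial lemmas that carry the original proof now follow from the theorem's proof.

\begin{corollary}[{\cite[Lemmas~4.10 and~4.13]{HLV}}]
Extend $\lev$, $\mathrm{PHI}$, and $\mathrm{HHI}$ to disconnected graphs by the same rules. Then $\mathrm{PHI}\circ\lev$ vanishes on the disjoint union of two graphs of $\Gc(s\End_A)$, and $\mathrm{HHI}\circ\lev$ sends disjoint unions to tensor products.
\end{corollary}

\begin{proof}
The computation in Lemma~\ref{lem:formulas} does not use connectedness, so these two maps are given by $e\,t'$ and $e\,\Iinf$ in the universal case. The first one is a derivation along $e$, and $e$ kills both factors. The second one is a morphism of monoids.
\end{proof}

\end{document}
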